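# The phase-shift formula for the cubic wave equation: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Sá Barreto and Stefanov [1] concerns waves of wavelength $h$ and amplitude $h^{-1/2}$ solving $\Box u+\alpha(x)|u|^2u=0$. It says that such a wave acquires a phase shift proportional to the X-ray transform of $\alpha$, up to a relative error $O(h)$. We give a short proof of this formula from the explicit leading term and the energy inequality for the free wave equation. The proof works in every dimension and for $\alpha$ of any sign. It applies directly to envelopes of Gevrey order less than 2, and to every smooth envelope after an explicit $O(h^\infty)$ change of the probe. We also prove that this change cannot in general be omitted: the literal statement in [1] is false, even for $\alpha\ge0$.

## 1. Introduction

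Let $\alpha\in C_0^\infty(\mathbb R^n;\mathbb R)$ be supported in $\{|x|<R\}$, let $0\le\chi\in C_0^\infty((-\delta,\delta))$, and fix $T>R+\delta$. For $\omega\in S^{n-1}$ put
$$\phi=x\cdot\omega-t,\qquad t_0=-R-\delta,\qquad X\alpha=\int_{\mathbb R}\alpha(x+\sigma\omega)\,d\sigma .$$
With $\Box=\partial_t^2-\Delta$, consider
$$\Box u+\alpha|u|^2u=0,\qquad u=u_{\rm in}:=h^{-1/2}e^{i\phi/h}\chi(\phi)\quad\text{for }t\le t_0. \tag{1}$$
Theorem 1.1 of [1] asserts that for $n=2,3$, uniformly in $(x,\omega)$,
$$h^{1/2}e^{-i\phi/h}u=\chi(\phi)\exp\Big(-\frac i2\chi(\phi)^2X\alpha\Big)+O(h)\qquad\text{on }\{t=T,\ |\phi|\le\delta\}. \tag{2}$$
That theorem is stated for real $\alpha$, while the introduction of [1] assumes $\alpha\ge0$. Our results address both readings.

### Previous work

The proof in [1] has three parts: a higher-order WKB expansion, a global existence theory, and a stability theorem comparing the expansion with the solution.

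The last part has a gap. The stability estimate (Theorem B.3 in the arXiv version) contains a factor $e^{C(C_0,C^\sharp)t}$, where $C_0$ bounds the energy norm of the data. Section 3.3 of [1] treats this factor as bounded. But for these data $C_0$ is of order $h^{-3/2}$, so the factor outgrows every power of $1/h$.

I know of no other proof of (2), and of no published correction. The sequel [2] treats amplitudes of order one. Nathe and Sá Barreto [3] treat null forms using a theorem of Guès, for approximate solutions that are uniformly bounded together with their gradients. Neither covers (1).

### New results

For compactly supported $g$, write $g\in G^s$ if $\|g^{(k)}\|_\infty\le B^{k+1}(k!)^s$ for some $B$ and all $k$. Such functions include cutoffs whenever $s>1$ [11, §§1.3–1.4]. Fix $0\le\zeta\in G^{3/2}$, supported in $(-\delta,\delta)$ and equal to 1 on $\operatorname{supp}\chi$. Define
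$$b_h(r)=\frac1{2\pi}\int_{|\tau|\le h^{-1/3}}e^{ir\tau}\hat\chi(\tau)\,d\tau,\qquad \chi_h=\zeta\cdot\big(b_h+\|b_h-\chi\|_\infty\big). \tag{3}$$
Then $0\le\chi_h\in C_0^\infty((-\delta,\delta))$. Since $\hat\chi$ decays rapidly, $\chi_h-\chi=O(h^N)$ in $C^k$ for all $N$ and $k$. The function $\chi_h$ does not depend on $\alpha$, $\omega$ or $T$.

**Theorem 1.** *Let $n\ge1$, and let $\alpha,\chi$ be as above, with no sign condition on $\alpha$.*

*(a) If $\chi\in G^s$ for some $1<s<2$, then for small $h$ the solution of (1) exists up to time $T$ and satisfies (2), uniformly in $(x,\omega)$.*

*(b) For arbitrary $\chi$, the same holds if the probe in (1) has envelope $\chi_h$. Formula (2) is unchanged.*

For the next theorem, fix $R,\delta,T$. Let $\mathcal X$ be the set of pairs $(\alpha,\chi)$ of nonnegative smooth functions supported in $\{|x|\le R/2\}$ and $[-\delta/2,\delta/2]$ respectively. With the $C^\infty$ topology it is a complete metric space. Let $E(h)$ be the sup norm of the error in (2) for $\omega=e_1$ and the unmodified probe.

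**Theorem 2.** *Let $n=2$ or $3$. For a dense $G_\delta$ set of pairs in $\mathcal X$,*
$$\limsup_{h\to0}h^{-\gamma}E(h)=\infty\qquad\text{for every }\gamma>0 .$$

Thus I do not prove the literal statement of [1], because it is false. Theorem 1 keeps every $\alpha$, every $\chi$, the uniform norm and the rate $O(h)$, so the reconstruction of $\alpha$ in [1] remains valid. Its only concession is the change (3) for envelopes not covered by (a). I do not characterize all the pairs for which that change is unnecessary.

Section 2 is the entire proof of Theorem 1. It needs no WKB correctors, no nonlinear conservation law and no global existence theory. The linear estimate (7) replaces all three. Section 3 is independent and proves Theorem 2.

### Sources of the ideas

Majorant series with a shrinking radius are the classical Cauchy–Kovalevskaya device; see [4] for a modern use. Analytic envelopes have been used to neutralize resonances when justifying envelope equations [5, 6]. Here we truncate the series and take high derivatives only in time, so $\alpha$ need only be smooth.

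Resonant instability of WKB solutions is studied in [7]. Amplification by a nonnegative time-dependent potential appears in [8]. Building smooth counterexamples from small, rapidly oscillating resonant blocks goes back to [9].

### Standard facts

We use the following textbook facts [10, 12].

* **(F1)** If $v$ is smooth, has compact support in $x$ locally uniformly in $t$, and vanishes for $t\le t_0$, then $\|\partial_tv(t)\|_{L^2}\le\int_{t_0}^t\|\Box v\|_{L^2}\,dt'$.
* **(F2)** For fixed $h$, problem (1) has a unique smooth solution on a maximal interval $t<t_*$. If $t_*<\infty$, the solution is unbounded. Uniqueness holds in backward light cones, so $u-u_{\rm in}$ has compact support in $x$, locally uniformly in $t$.
* **(F3)** If $\alpha\ge0$ and $n\le3$, then $t_*=\infty$, by energy conservation and Sobolev embedding. For fixed $h$, the function $u(T,\cdot)$ depends continuously in sup norm on $(\alpha,\chi)\in\mathcal X$.

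Fact (F3) is used only for Theorem 2.

## 2. Proof of Theorem 1

In case (a), put $\chi_h=\chi$. In case (b), put $s=3/2$. All constants are independent of $\omega$ and of small $h$.

### Step 1. The error equation

Set
$$P=h\Box-2i(\partial_t+\omega\cdot\nabla),\qquad Y(x)=\int_{-\infty}^0\alpha(x+\sigma\omega)\,d\sigma,\qquad a=\chi_h(\phi)\,e^{-\frac i2\chi_h(\phi)^2Y}.$$
Then $h\Box(e^{i\phi/h}f)=e^{i\phi/h}Pf$ for every $f$. Since $\omega\cdot\nabla Y=\alpha$, we have $Pa+\alpha|a|^2a=h\Box a$. Also $a=\chi_h(\phi)$ for $t\le t_0$. Writing $u=h^{-1/2}e^{i\phi/h}(a+w)$, we obtain
$$Pw=F:=-h\Box a-\alpha\big(|a+w|^2(a+w)-|a|^2a\big),\qquad w=0\ \text{ for }t\le t_0. \tag{4}$$
On $\{t=T,\ |\phi|\le\delta\}$ we have $x\cdot\omega>R$, so $Y=X\alpha$ there. By (F2), it suffices to prove $|w|\le Ch$ for $t\le T$, $t<t_*$.

### Step 2. Norms

Fix an integer $m>n/2$ and a number $\theta$ with $\frac12<\theta<\min(\frac1s,\frac23)$. Let
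$$K=\lceil h^{-\theta}\rceil,\qquad \rho(t)=2hKe^{T-t},\qquad c_k(t)=\frac{\rho(t)^k}{k!},\qquad \rho_0=\rho(t_0).$$
As $h\to0$,
$$hK^2\to\infty,\qquad \rho_0K^{s-1}\to0,\qquad \rho_0h^{-1/3}\to0. \tag{5}$$
Write $\|f\|=\sum_{|\gamma|\le m}\|\partial_x^\gamma f\|_{L^2}$ and $\|f\|_{C^l}=\sum_{|\gamma|\le l}\|\partial^\gamma f\|_\infty/\gamma!$. For $t_0\le t\le T$ define
$$[f](t)=\sum_{k=0}^Kc_k(t)\,\|\partial_t^kf(t)\|,\qquad \langle f\rangle=\sum_{k=0}^K\frac{\rho_0^k}{k!}\,\|\partial_t^kf\|_{C^{m+2}(\mathbb R^{1+n})}.$$
Leibniz' rule and the algebra property of $H^m$ give
$$\langle fg\rangle\le\langle f\rangle\langle g\rangle,\qquad [fg]\le C\langle f\rangle[g],\qquad [fg]\le C[f][g],$$
with $C$ independent of $K$.

If $g\in G^s$, then $\|g^{(k)}\|_{C^{m+2}}\le CB^k(k!)^s$ after enlarging $B$. Using $k!\le K^k$ and (5), we get
$$\langle g(\phi)\rangle\le C\sum_{k\le K}(B\rho_0K^{s-1})^k\le C.$$
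Likewise $\|b_h^{(k)}\|_{C^{m+2}}\le Ch^{-k/3}$ gives $\langle b_h(\phi)\rangle\le C\exp(\rho_0h^{-1/3})\le C$. So $\langle\chi_h(\phi)\rangle\le C$ in both cases.

The functions $\alpha$ and $Y$ have bounded derivatives and do not depend on $t$, so $\langle\alpha\rangle+\langle Y\rangle\le C$. Summing the exponential series gives $\langle a\rangle\le C$.

For $t\le T$, the function $\Box a=\Box(a-\chi_h(\phi))$ is supported in a fixed ball in $x$. Hence $[\Box a]\le C$. Expanding the cubic in (4) now yields
$$[F]\le C_1\big(h+[w]\big)\qquad\text{whenever }[w]\le1. \tag{6}$$

### Step 3. The linear estimate

We claim that
$$[w](t)\le2\int_{t_0}^t[F](t')\,dt'+\frac2{hK^2}\sup_{t_0\le t'\le t}[F](t'). \tag{7}$$

Apply (F1) to $v=e^{i\phi/h}w$. This gives $\|h\partial_tv(t)\|_{L^2}\le\int_{t_0}^t\|F\|_{L^2}\,dt'$. We can recover $w$ from $\partial_t v$ in two ways:
$$iw=h\partial_tw-e^{-i\phi/h}h\partial_tv,\qquad w=e^{-i\phi/h}\int_{t_0}^t\partial_tv\,dt'.$$
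Since $P$ has constant coefficients, the same reasoning applies to every derivative of $w$. Therefore
$$\|\partial_t^kw(t)\|\le h\|\partial_t^{k+1}w(t)\|+\int_{t_0}^t\|\partial_t^kF\|\,dt',\qquad 
\|\partial_t^kw(t)\|\le\frac1h\int_{t_0}^t(t-t')\|\partial_t^kF\|\,dt'.$$
Use the first bound for $k<K$ and the second for $k=K$. Multiply by $c_k(t)$ and sum.

Since $\rho\ge2hK$, we have $hc_k\le\frac12c_{k+1}$ for $k<K$. Moreover $c_k(t)=e^{-k(t-t')}c_k(t')$. Thus
$$[w](t)\le\frac12[w](t)+\int_{t_0}^t\Big(1+\frac{t-t'}h\,e^{-K(t-t')}\Big)[F](t')\,dt'.$$
As $\int_0^\infty\tau e^{-K\tau}d\tau=K^{-2}$, this proves (7).

### Step 4. Gronwall's inequality

Let $N(t)=h+\sup_{t_0\le t'\le t}[w](t')$. This function is continuous and $N(t_0)=h$. By (5), we may assume $hK^2\ge4C_1$. As long as $N\le1$, estimates (6) and (7) give
$$N(t)\le h+2C_1\int_{t_0}^tN\,dt'+\frac12N(t),\qquad\text{hence}\qquad N(t)\le2h\,e^{4C_1(T-t_0)}.$$
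For small $h$ the last bound is less than 1. By continuity it therefore holds for all $t\le T$ with $t<t_*$. Sobolev embedding gives $|w|\le C[w]\le Ch$. Hence $t_*>T$ and (2) holds. ∎

## 3. Proof of Theorem 2

The probe acts on low-frequency perturbations as the time-dependent potential $2h^{-1}\alpha(x)\chi(\phi)^2$. We first construct a one-dimensional potential of this form that amplifies constants. Repeating it many times amplifies an extremely small ripple in the envelope. Finally we rescale and embed the construction in $\mathbb R^n$. The notation of this section is independent of Section 2.

### 3.1. A linear amplifier

Let $\tau,\xi$ be time and space in one dimension. We use the coordinates $(r,\xi)$, where $r=\tau-\xi$. For a finite positive measure $\beta$ supported in $(0,3)$, define
$$\mathcal GF(r,\xi)=\int\!\!\int_{-\infty}^{\,r-2(\xi'-\xi)_+}F(r',\xi')\,dr'\,\beta(d\xi').$$
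By d'Alembert's formula, $\frac12\mathcal GF$ is the retarded solution of $\Box v=\beta F$. It does not depend on $\xi$ for $\xi\ge3$.

Let $0\le q\in C_0^\infty((0,\infty))$ be a function of $r$. The $k$-th power of $F\mapsto\mathcal G(qF)$ has norm at most $(\|\beta\|\,\|q\|_{L^1})^k/k!$ in the sup norm. So $I+\mathcal Gq$ is invertible by its Neumann series. Define $W$ and $\mu$ by
$$W=1-\mathcal G(qW),\qquad \mu=W(r,3)\quad\text{for }r\text{ to the right of }\operatorname{supp}q.$$

**Lemma 3.** *There are nonnegative $\beta\in C_0^\infty((0,3))$ and $p\in C_0^\infty((0,\infty))$ such that $\mu>4$ for $q=p^2$.*

*Proof.* Up to sign, the $k$-th term of the series for $\mu$ is the integral against $\beta^{\otimes k}$ of
$$Q_k(\xi_1,\dots,\xi_k)=\int_{\{r_{l+1}\le r_l-2(\xi_{l+1}-\xi_l)_+,\ 1\le l<k\}}q(r_1)\cdots q(r_k)\,dr .$$
This function is continuous and bounded by $\|q\|_{L^1}^k/k!$. So $\mu$ is continuous under mollification of $\beta$, and it suffices to find an example in which $\beta$ is a measure.

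Take unit masses at $\xi_i=2i/3$, $i=1,2,3$. Choose $0\le b\in C_0^\infty((0,\frac14))$ with $\int b^2=1$, and an even integer $N\ge2$. Let
$$p(r)=\sum_{k=0}^{N+1}\sqrt{\sigma_k}\,b(r-k),\qquad \sigma_0=\sigma_{N+1}=1,\qquad \sigma_1=\dots=\sigma_N=\sigma .$$
Put $W_i(r)=W(r,\xi_i)$ and $y_i(r)=\int_{-\infty}^rqW_i$. Let $y_i^k$ be the constant value of $y_i$ on $[k+\frac14,k+1]$; it is zero for $k<0$.

The nonzero delays in $\mathcal G$ are $4/3$ and $8/3$. Hence, on $[k,k+\frac14]$,
$$W_1=1-y_1-y_2^{k-2}-y_3^{k-3},\qquad W_2=1-y_1-y_2-y_3^{k-2},\qquad W_3=1-y_1-y_2-y_3. \tag{8}$$
It follows that $W_i'=-q\,(W_1+\dots+W_i)$ there. So the $k$-th pulse acts by
$$(W_1,W_2,W_3)\mapsto e^{-\sigma_k}\Big(W_1,\ \ W_2-\sigma_kW_1,\ \ W_3-\sigma_kW_2+\big(\tfrac12\sigma_k^2-\sigma_k\big)W_1\Big). \tag{9}$$
Pulse 0 sends $(1,1,1)$ to $e^{-1}(1,0,-\frac12)$. Thus $y_2^0=2c$ and $y_3^0=c$, where $c=1/(2e)$.

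Now let $\sigma\to\infty$. By (8), (9) and induction on $k=1,\dots,N$, each $W_i(k+\frac14)$ tends to zero and each $y_i^k$ converges. By (8), the limits satisfy
$$y_3^k=y_3^{k-2},\qquad y_2^k=y_2^{k-2}+y_3^{k-3}-y_3^{k-2}.$$
Hence, for upper indices between $0$ and $N$,
$$y_3^{2j}=c,\qquad y_3^{2j+1}=0,\qquad y_2^{2j}=(2-j)c,\qquad y_2^{2j+1}=jc.$$
At $r=N+1$, formula (8) then gives $(W_1,W_2,W_3)\to((3-N)c,\ c,\ 0)$. Applying (9) to the last pulse, we find
$$\mu=W_3\big(N+\tfrac54\big)\longrightarrow\frac{N-5}{4e^2}.$$
Take $N=200$ and $\sigma$ large. ∎

### 3.2. Nonlinear instability in one dimension

Fix $\beta$ and $p$ from Lemma 3. Choose $\psi\in C_0^\infty((0,\infty))$ with $0\le\psi\le1$ and $\psi=1$ on $\operatorname{supp}p$. Choose $D$ with $\operatorname{supp}\psi\subset(0,D-6)$.

For a large integer $J$, put $\eta=e^{-\sqrt J}$, $\varepsilon=2^{-J}$, and
$$p_0(r)=\sum_{j=0}^Jp(r-jD),\qquad p_1(r)=p_0(r)+2\varepsilon\psi(r)\big(1+\cos(r/\eta)\big).$$
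Both functions are nonnegative. For $\nu=0,1$, let $f_\nu=e^{-ir/\eta}p_\nu$. Let $v_\nu$ be the global solution of $\Box v+\beta|v|^2v=0$ that equals $f_\nu(r)$ for $\tau\le0$. Then $v_\nu=0$ for $r\le0$, and
$$v_\nu=f_\nu-\tfrac12\mathcal G(|v_\nu|^2v_\nu). \tag{10}$$

**Lemma 4.** *There is $\kappa>0$ such that, for every large $J$, there are $\nu\in\{0,1\}$ and $r_*\in[0,(J+1)D]$ with*
$$|v_\nu(r_*,3)-f_\nu(r_*)|\ge\kappa .$$

*Proof.* Let $\kappa$ be small, and take $J$ so large that $\eta,\varepsilon\le\kappa$. Suppose the conclusion fails. We work in the region $r\le(J+1)D$, $0\le\xi\le3$. All constants depend only on $\beta,p,\psi,D$.

*Step 1: both solutions stay close to $f_0$.* By (10),
$$v_\nu(r,\xi)-v_\nu(r,3)=\frac12\int_\xi^3\beta(\xi')\int_{r-2(\xi'-\xi)}^r|v_\nu|^2v_\nu\,dr'\,d\xi'.$$
Integration by parts shows that the integral of $|f_0|^2f_0=e^{-ir/\eta}p_0^3$ over any interval of length at most 6 is $O(\eta)$. Therefore $Z(\xi)=\sup_r|v_\nu(r,\xi)-f_0(r)|$ satisfies
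$$Z(\xi)\le C\kappa+C\int_\xi^3(Z+Z^3)\,d\xi'.$$
For small $\kappa$, Gronwall's inequality and continuity give $Z\le C\kappa$.

*Step 2: the equation for the difference.* Write $w=(v_1-v_0)/\varepsilon=g+y$, where
$$g=(f_1-f_0)/\varepsilon=\psi\,(1+e^{-ir/\eta})^2 .$$
By (10) and Step 1, $y=-\mathcal GF$, with
$$F=\frac{|v_1|^2v_1-|v_0|^2v_0}{2\varepsilon}=p_0^2w+\tfrac12f_0^2\bar w+O(\kappa|w|).$$
Since $f_0^2\bar g=p_0^2g$, this becomes
$$F=p_0^2\big(y+\tfrac32\psi\big)+\Big\{\tfrac32p_0^2(g-\psi)+\tfrac12f_0^2\bar y\Big\}+O(\kappa|w|). \tag{11}$$
Set
$$I_j=[jD,(j+1)D],\qquad m_j=y(jD,3),\qquad M_j=1+\sup_{r\le(j+1)D,\ 0\le\xi\le3}|y| .$$
For $r\le(j+1)D$ we have $|F|\le CM_j$. The formula for $\mathcal G$ then gives $|\partial_ry|\le CM_j$.

Each term in the braces of (11) carries a factor $e^{-ir/\eta}$ or $e^{-2ir/\eta}$. Integrating by parts, we see that its integral over any subinterval of $I_j$ is $O(\eta M_j)$.

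On $[jD-6,jD]$ we have $p_0=0$, so $F=O(\kappa M_j)$ there. The delays in $\mathcal G$ are at most 6. Hence, for $r\in I_j$, the part of $-\mathcal GF$ coming from $r'<jD$ equals $m_j+O(\kappa M_j)$.

Put $d_0=\frac32$ and $d_j=0$ for $j\ge1$. We have shown that, on $I_j\times[0,3]$,
$$y+d_j=(m_j+d_j)-\mathcal G\big(q(\cdot-jD)(y+d_j)\big)+O(\kappa M_j).$$
Inverting by the Neumann series gives
$$y+d_j=(m_j+d_j)\,W(r-jD,\xi)+O(\kappa M_j)\qquad\text{on }I_j\times[0,3]. \tag{12}$$

*Step 3: growth.* Let $B=2(1+\sup|W|)$. Take $\kappa$ so small that the error in (12) is at most $M_j/(8B)$.

For $j=0$ we have $m_0=0$. Formula (12) gives first $M_0\le4B$, and then
$$|m_1|\ge\tfrac32(\mu-1)-\tfrac12\ge4.$$
In particular $M_0\le B|m_1|$.

Suppose that $1\le j\le J$, $|m_j|\ge4$ and $M_{j-1}\le B|m_j|$. Then (12) gives
$$M_j\le\max\big(M_{j-1},\ 2+2|m_j|\sup|W|\big)\le B|m_j|,\qquad |m_{j+1}|\ge\big(\mu-\tfrac18\big)|m_j|\ge2|m_j| .$$
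So the hypotheses pass to $j+1$, and by induction $|m_{J+1}|\ge4\cdot2^J$.

At the point $((J+1)D,3)$ we have $f_0=f_1=0$, so $|v_1-v_0|=\varepsilon|m_{J+1}|\ge4$. But our assumption gives $|v_1-v_0|<2\kappa$ there, a contradiction. ∎

### 3.3. Rescaling and Baire's theorem

Let $U_k\subset\mathcal X$ consist of the pairs for which $E(h)>h^{1/k}$ for some $h<1/k$. By (F3), $U_k$ is open. Every pair in $\bigcap_kU_k$ satisfies the conclusion of Theorem 2. By Baire's theorem, it remains to show that each $U_k$ is dense.

Take $(\alpha,\chi)\in\mathcal X$. After an arbitrarily small dilation, we may assume that the supports lie in $\{|x|<R/2\}$ and $(-\delta/2,\delta/2)$. Write $x=(x_1,x_\perp)$, and choose:

* $z\in\mathbb R^{n-1}$ and $\varrho>0$ such that $|z|+2\varrho<R/2$ and $\alpha=0$ on the tube $|x_\perp-z|\le2\varrho$;
* a smooth $\vartheta(x_\perp)\ge0$, supported in $|x_\perp-z|\le2\varrho$ and equal to 1 for $|x_\perp-z|\le\varrho$;
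* $\phi_0\in(0,\delta/2)$ strictly to the right of $\operatorname{supp}\chi$.

For large $J$, take $\nu$ and $r_*$ from Lemma 4. Put
$$\ell=J^{-2},\qquad A=e^{-J^{1/4}},\qquad h=\eta\ell,\qquad L=(J+1)D\ell,$$
and define
$$\tilde\alpha(x)=\alpha(x)+\frac{\eta}{A^2\ell}\,\beta\Big(\frac{x_1}\ell\Big)\vartheta(x_\perp),\qquad 
\tilde\chi(\phi)=\chi(\phi)+A\,p_\nu\Big(\frac{\phi_0-\phi}\ell\Big).$$
For each $l$, the $C^l$ norms of the two added terms are
$$O(\eta A^{-2}\ell^{-1-l})\qquad\text{and}\qquad O\big(A\ell^{-l}(1+\varepsilon\eta^{-l})\big).$$
Both tend to zero as $J\to\infty$, and so does $L$. Thus $(\tilde\alpha,\tilde\chi)$ belongs to $\mathcal X$ for large $J$ and converges to $(\alpha,\chi)$.

Let $u$ solve (1) for the new pair, with this $h$ and $\omega=e_1$. We compare it with
$$U=h^{-1/2}Ae^{i\phi_0/h}\,v_\nu(r,\xi),\qquad r=\frac{\phi_0-\phi}\ell,\quad \xi=\frac{x_1}\ell .$$
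By scaling, $U$ solves the equation with coefficient $\eta A^{-2}\ell^{-1}\beta(x_1/\ell)$. This coefficient equals $\tilde\alpha$ where $|x_\perp-z|\le\varrho$.

Let $\phi_*=\phi_0-\ell r_*$ and $x^*=(T+\phi_*,z)$. Then $|\phi_*|\le\delta$, so $(T,x^*)$ is a measurement point. Consider its backward light cone, down to time $t_0$. There $\phi\ge\phi_*\ge\phi_0-L$, so $\chi(\phi)=0$ for large $J$. Hence $U$ and $u$ have the same Cauchy data on the base of the cone.

Where $\phi\ge\phi_0$, we have $U=0$. At the other points of the cone,
$$|x_\perp-z|^2\le(T-t)^2-(x_1^*-x_1)^2=(\phi-\phi_*)(T-t+x_1^*-x_1)\le2L(T-t_0)<\varrho^2$$
for large $J$. Thus $U$ solves the same equation as $u$ throughout the cone. By (F2), $u(T,x^*)=U(T,x^*)$.

At this point $\xi>3$, so Lemma 4 gives
$$\big|h^{1/2}e^{-i\phi_*/h}u(T,x^*)-\tilde\chi(\phi_*)\big|=A\,|v_\nu(r_*,3)-f_\nu(r_*)|\ge\kappa A .$$
On the other hand, $\tilde\chi(\phi_*)=O(A)$ and $X\tilde\alpha(x^*,e_1)=\eta A^{-2}\int\beta$. So the main term in (2) differs from $\tilde\chi(\phi_*)$ by only $O(A\eta)$. For large $J$ we conclude that $h<1/k$ and
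$$E(h)\ge\tfrac12\kappa\,e^{-J^{1/4}}>e^{-\sqrt J/k}\ge h^{1/k}.$$
Hence $(\tilde\alpha,\tilde\chi)\in U_k$, and $U_k$ is dense. ∎

## References

1. A. Sá Barreto and P. Stefanov, *Recovery of a cubic non-linearity in the wave equation in the weakly non-linear regime*, Comm. Math. Phys. 392 (2022); arXiv:2102.06323.
2. A. Sá Barreto and P. Stefanov, *Recovery of a general nonlinearity in the semilinear wave equation*, arXiv:2107.08513.
3. J. Nathe and A. Sá Barreto, *The recovery of semilinear potentials satisfying null conditions from scattering data*, arXiv:2601.15997.
4. E. Grenier, T. T. Nguyen and I. Rodnianski, *Landau damping for analytic and Gevrey data*, arXiv:2004.05979.
5. W.-P. Düll, A. Hermann, G. Schneider and D. Zimmermann, *Justification of the 2D NLS equation for a fourth order nonlinear wave equation – quadratic resonances do not matter much in case of analytic initial conditions*, J. Math. Anal. Appl. 436 (2016).
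6. M. Heß and G. Schneider, *A robust way to justify the Derivative NLS approximation*, CRC 1173 Preprint 2022/50, Karlsruhe Institute of Technology.
7. Y. Lu and B. Texier, *A stability criterion for high-frequency oscillations*, arXiv:1307.4196.
8. F. Colombini, V. Petkov and J. Rauch, *Exponential growth for the wave equation with compact time-periodic positive potential*, Comm. Pure Appl. Math. 62 (2009), 565–582.
9. F. Colombini and S. Spagnolo, *An example of a weakly hyperbolic Cauchy problem not well posed in $C^\infty$*, Acta Math. 148 (1982), 243–253.
10. C. D. Sogge, *Lectures on Non-Linear Wave Equations*, 2nd ed., International Press, 2008.
11. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
12. M. Reed and B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975, §X.13.
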